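\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\dbar}{\bar{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Sharp conditions for Lewy extension]{Sharp conditions for Lewy extension at CR singularities in $\C^n \times \R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
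Let $M \subset \C^n \times \R$, $n \geq 2$, be a smooth hypersurface with a CR
singularity whose quadratic part is $Q = A + 2\Re B$, where $A$ is Hermitian and
$B$ is complex bilinear. We prove that every smooth CR function on $M$ extends
smoothly as a CR function to the upper side of $M$ if $A+2\abs{B}$ is positive on
some complex two-plane. For nonzero quadrics this condition is also necessary.
The result improves a theorem of Lebl, Noell, and Ravisankar, in which $Q$ is
nondegenerate and $A$ has two positive eigenvalues; neither hypothesis is needed.
For all $M$ outside a set of infinite codimension, with $Q=0$ allowed, we show that
extension is equivalent to a Hartogs property of the leaves below $M$.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Consider a smooth real hypersurface $M$ in $\C^n \times \R$, $n \geq 2$, with
coordinates $(z,s)$. Call a function on an open subset of $\C^n \times \R$ CR if
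it is holomorphic in $z$. For which $M$ does every smooth solution of the
tangential Cauchy--Riemann equations extend to a smooth CR function on a
prescribed side? Where $M$ is transverse to the leaves $\C^n \times \{s\}$, this
is Lewy's problem with a real parameter, and a Levi eigenvalue of the right sign
suffices by a theorem of Hill and Taiani~\cite{HillTaiani}.

We study the points where $M$ is tangent to a leaf, the CR singularities. With
such a point at the origin, we have
\begin{equation} \label{eq:M}
M: \quad s = \rho(z,\bar z) = Q(z,\bar z) + E(z,\bar z),
\qquad Q(z,\bar z) = A(z,\bar z) + 2\Re B(z,z),
\end{equation}
where $A$ is Hermitian, $B$ is complex bilinear, and $E$ is smooth, real-valued,
and $O(3)$. Let $H_+$ be the side $s \geq \rho$, and let $M^{quad}$ be the quadric
$s = Q$. We assume that $\rho$ is not constant on any open set, which is automatic
near the origin unless $\rho$ vanishes to infinite order. We use $z$ as a
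coordinate on $M$. A smooth function $f$ on $M$ is \emph{CR} if it is CR in the
usual sense on the dense set where $d\rho \neq 0$, that is, if
\begin{equation} \label{eq:CR}
\dbar f \wedge \dbar \rho = 0 .
\end{equation}

We say that $M$ has the \emph{extension property} if for every neighborhood $W$
of $0 \in \C^n$ there is a neighborhood $U$ of $0 \in \C^n \times \R$ such that
each smooth CR function on $W$ agrees on $M \cap U$ with some
$F \in C^\infty(H_+ \cap U)$ that is CR on $(H_+ \setminus M) \cap U$.

Lebl, Noell, and Ravisankar treated elliptic singularities in~\cite{crext} and
real-analytic data in~\cite{crext2}. They later showed in \cite{LNRSeveri} that,
for real-analytic $M$, real-analytic CR functions extend holomorphically once the
linear forms $Q_{\bar z_j}$ span a space of dimension at least two. Classes of
functions defined through approximation by holomorphic functions are studied in
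\cite{LNRhulls,NacPor}. For general smooth CR functions, the strongest
result that we know is the following.

\begin{thm}[Lebl--Noell--Ravisankar \cite{LNR}] \label{thm:LNR}
If $Q$ is nondegenerate as a real quadratic form and $A$ has at least two positive
eigenvalues, then $M$ has the extension property. If $A$ also has at least two
negative eigenvalues, then smooth CR functions extend to both sides.
\end{thm}

Nondegeneracy forces the CR singularity to be isolated, and \cite{LNR} leaves open
whether this is needed. We show that it is not, and that the count of eigenvalues
can be weakened as well. Define
\begin{equation} \label{eq:kappa}
\kappa(Q) = \max_{\Pi} \ \min_{z \in \Pi,\ \norm{z}=1}
\bigl( A(z,\bar z) + 2\abs{B(z,z)} \bigr) ,
\end{equation}
where $\Pi$ runs over the two-dimensional complex subspaces of $\C^n$. By the
min-max principle, $\kappa(Q)$ is at least the second largest eigenvalue of $A$,
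with equality when $B=0$. Our first theorem therefore contains
Theorem~\ref{thm:LNR}.

\begin{thm} \label{thm:main}
Let $M$ be given by \eqref{eq:M}, $n \geq 2$, with $Q$ of any rank.
\begin{enumerate}[(i)]
\item If $\kappa(Q) > 0$, then $M$ has the extension property. If also
$\kappa(-Q) > 0$, then the extension can be taken to be smooth and CR on all of $U$.
\item If $\kappa(Q) \leq 0$ and $Q \not\equiv 0$, then $M^{quad}$ does not have the
extension property.
\item If $\kappa(Q) < 0$ and $Q$ takes a positive value, then $M$ does not have the
extension property, whatever $E$ is.
\item If $\kappa(Q) = 0$, then there is a homogeneous quartic $E$ for which $M$ has
the extension property.
\end{enumerate}
\end{thm}

Thus a nonzero $Q$ guarantees extension if and only if $\kappa(Q)>0$.
Geometrically, $\kappa(Q) \leq 0$ means that the cone $\{Q \leq 0\}$ contains a
complex hyperplane or a complex quadric cone (Lemma~\ref{lemma:hyp}). The closest
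earlier result of this kind is due to Chakrabarti and Shafikov~\cite{CS}. They
prove that CR functions on a single quadratic cone $\{Q=0\} \subset \C^n$ extend to
one of its sides unless each closed side contains a complex hypersurface.
Lemma~\ref{lemma:hyp} is a one-sided counterpart of their alternative.

When $\kappa(Q)=0$ the higher order terms matter, and our second theorem describes
how. Write $\B_r \subset \C^n$ for the ball of radius $r$ about the origin, and let
\begin{equation}
\Omega_s = \{ z \mid \rho(z,\bar z) > s \}
\end{equation}
be the part of the leaf at height $s$ that lies below $M$. We say that $M$ satisfies
the \emph{Hartogs condition} if for every small $r>0$ there is a $\delta \in (0,r)$
with the following property: whenever $\abs{s}<\delta$, each holomorphic function on
$\Omega_s \cap \B_r$ agrees on $\Omega_s \cap \B_\delta$ with a holomorphic function
on $\B_\delta$. This condition concerns one leaf at a time and involves no boundary
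regularity. We say that $M$ satisfies the \emph{coprimality condition} if the Taylor
series of $\rho_{\bar z_1},\dots,\rho_{\bar z_n}$ at the origin have no common nonunit
factor in $\C[[z,\bar z]]$.

\begin{thm} \label{thm:general}
Let $M$ be given by \eqref{eq:M}, $n \geq 2$, where $Q$ may vanish.
\begin{enumerate}[(i)]
\item If the Hartogs condition fails, then some smooth CR function near the origin
has no continuous CR extension to $H_+ \cap U$ for any neighborhood $U$ of the origin.
\item If the coprimality condition holds, then $M$ has the extension property if and
only if it satisfies the Hartogs condition.
\end{enumerate}
\end{thm}

Coprimality holds under the rank condition of \cite{LNRSeveri}, and so for every
nondegenerate $Q$. It also holds whenever $\rho$ has finite Milnor number, so the
germs that it excludes form a set of infinite codimension (see \cite{Tougeron}). It
cannot be omitted, as $s = \norm{z}^4$ shows. For the excluded germs we prove less:
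under the Hartogs condition, a given $f$ extends smoothly if and only if it extends
formally along $M$ (Proposition~\ref{prop:ext}). We do not classify the excluded
germs on which every CR function does so.

In \cite{LNR} the extension is constructed leaf by leaf, and its regularity is proved
afterwards. We instead extend formally along $M$ and then solve a $\dbar$-equation,
following the classical scheme of Andreotti and Hill~\cite{AH} for smooth
hypersurfaces. The idea of obtaining the $s$-derivative of the extension by dividing
$f_{\bar z_j}$ by $\rho_{\bar z_j}$, and then iterating, comes from \cite{LNR}. What
allows arbitrary singular sets is a division lemma for smooth functions,
Lemma~\ref{lemma:div}.

The paper is arranged as follows. Section~\ref{section:prelim} contains elementary
remarks and examples. The obstructions to extension are found in
\S\ref{section:obstructions}. In \S\ref{section:discs} we verify the Hartogs
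condition by means of discs and annuli. The formal extension is constructed in
\S\ref{section:formal}, and the smooth one in \S\ref{section:ext}, where the
proofs of the theorems are completed. Examples governed by higher order terms are given in
\S\ref{section:further}.

\section{Preliminaries and examples} \label{section:prelim}

From now on we write $\rho(z)$ and $Q(z)$ for short. We have
\begin{equation}
\max_{\theta \in \R} Q(e^{i\theta}z) = A(z,\bar z) + 2\abs{B(z,z)} .
\end{equation}
Call a complex line through the origin \emph{nonpositive} if $Q \leq 0$ on it. Then
$\kappa(Q) \leq 0$ if and only if every complex two-plane through the origin contains
a nonpositive line. The sign of $\kappa$, the Hartogs condition, and the coprimality
condition are all invariant under complex linear changes of $z$.

\begin{prop} \label{prop:coprime}
The coprimality condition holds in each of the following cases.
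\begin{enumerate}[(i)]
\item The linear forms $Q_{\bar z_j}$ span a space of dimension at least two.
\item The quotient of $\C[[z,\bar z]]$ by the Taylor series of the first derivatives
of $\rho$ has finite dimension.
\end{enumerate}
If (i) fails, then $Q$ depends only on one complex linear function of $z$. In that
case $Q$ is degenerate and $\kappa(Q) \leq 0$.
\end{prop}

\begin{proof}
Suppose $d$ is a common nonunit factor. Each $Q_{\bar z_j}$ is then a constant
multiple of the linear part of $d$, so (i) fails. As $\rho$ is real, the Taylor series
of all its first derivatives lie in the ideal $(d,\bar d)$. This ideal has height at
most $2 < 2n$, so (ii) fails.

If (i) fails, the vectors $c$ with $\sum \bar c_j Q_{\bar z_j} \equiv 0$ form a complex
subspace $K$ of codimension at most one. Since $Q$ is real, it is invariant under
translation by $K$. Every complex two-plane contains a line in $K$, and $Q$ vanishes on
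that line.
\end{proof}

\begin{example}
\emph{The CR singular set may be large.}

Theorem~\ref{thm:main} applies to the completely parabolic quadric
$s = \sum (\Re z_j)^2$, which is CR singular along a totally real $n$-plane, and to all
of its higher order perturbations. It also applies to
$s = \abs{z_1}^2+\abs{z_2}^2+E$ for every $n \geq 2$ and every $E$.
\end{example}

\begin{example}
\emph{One positive eigenvalue can be enough.}

For $\lambda \geq 0$, let $M \subset \C^2 \times \R$ be given by
\begin{equation}
s = \abs{z_1}^2 - \abs{z_2}^2 + \lambda(z_2^2+\bar z_2^2) .
\end{equation}
Here $A+2\abs{B} = \abs{z_1}^2 + (2\lambda-1)\abs{z_2}^2$. So $M$ has the extension
property exactly when $\lambda > \frac12$. For these $\lambda$, extension to the
other side is shown to fail in \cite[\S8]{LNR}, up to a linear change of coordinates.
\end{example}

\begin{example}
\emph{Two-sided extension occurs for $n=3$.}

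Let $Q = \abs{z_1}^2 - \abs{z_2}^2 + \Re z_3^2$. The $(z_1,z_3)$-plane shows that
$\kappa(Q)>0$, and the $(z_2,z_3)$-plane shows that $\kappa(-Q)>0$. Hence, for every
$E$, smooth CR functions extend to a full neighborhood of the origin. The two-sided
part of Theorem~\ref{thm:LNR} requires $n \geq 4$. When $n=2$, the numbers
$\kappa(\pm Q)$ are never both positive, because $B(z,z)$ vanishes on a line.
\end{example}

\section{Obstructions to extension} \label{section:obstructions}

We begin with the necessity of the Hartogs condition. As in the examples of
\cite{LNR}, we multiply holomorphic functions by rapidly decreasing functions of $s$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
There is an $r>0$ such that for each large $k$ we can find $s_k$ with
$\abs{s_k}<1/k$ and a holomorphic function $g_k$ on $\Omega_{s_k} \cap \B_r$ whose
restriction to $\Omega_{s_k} \cap \B_{1/k}$ has no holomorphic extension to $\B_{1/k}$.
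In particular, $\Omega_{s_k} \cap \B_{1/k}$ is not empty.

For all $t>s_k$ close to $s_k$, the restriction of $g_k$ to $\Omega_t \cap \B_{1/k}$ has
no such extension either. Otherwise there would be extensions for a sequence of values
$t \searrow s_k$. These would eventually coincide by the identity theorem, and would
then extend $g_k$ from $\Omega_{s_k} \cap \B_{1/k}$. By Sard's theorem, we may choose such
a value $t_k$ that is a regular value of $\rho$ and satisfies $0<\abs{t_k}<1/k$. We pass
to a subsequence along which the $t_k$ are distinct.

Take $\chi_k \in C^\infty_c\bigl((s_k,\infty)\bigr)$ with $\chi_k(t_k)=1$ and
$\chi_k(t_j)=0$ for $j \neq k$. Extended by zero, $\chi_k(\rho)g_k$ is smooth on $\B_r$
and satisfies \eqref{eq:CR}. If $c_k>0$ decreases fast enough, then
\begin{equation}
f = \sum_k c_k \, \chi_k(\rho) \, g_k
\end{equation}
converges in $C^\infty(\B_r)$. So $f$ is a smooth CR function, and $f = c_k g_k$ where
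$\rho = t_k$.

Suppose $F$ is a continuous CR extension of $f$ to $H_+ \cap U$. Choose $k$ so that
$\B_{1/k} \times \{t_k\} \subset U$. The function on $\B_{1/k}$ that equals
$F(\cdot,t_k)/c_k$ where $\rho \leq t_k$ and $g_k$ where $\rho \geq t_k$ is continuous,
and it is holomorphic off a smooth real hypersurface. By Morera's theorem it is
holomorphic, contrary to the choice of $t_k$.
\end{proof}

Next we assemble the nonpositive lines into a hypersurface.

\begin{lemma} \label{lemma:hyp}
We have $\kappa(Q) \leq 0$ if and only if there is a nonzero homogeneous holomorphic
polynomial $h$ of degree one or two such that $Q \leq 0$ on $\{h=0\}$.
\end{lemma}

\begin{proof}
The zero set of such an $h$ contains a line in every two-plane, which gives one
direction. Suppose $\kappa(Q) \leq 0$. If $A \leq 0$ on the set $\{B(z,z)=0\}$, take
$h(z) = B(z,z)$, or any nonzero linear $h$ if $B(z,z) \equiv 0$.

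Otherwise we may choose linear coordinates $z=(z_1,z')$ in which
$Q(z_1,0) = \abs{z_1}^2$. Completing the square gives
\begin{equation}
Q(z) = \abs{z_1 - \phi(z')}^2 - \nu(z') ,
\end{equation}
where $\phi \colon \C^{n-1} \to \C$ is real-linear and $\nu$ is a real quadratic form.
Let $\ell$ be a complex line through the origin of $\C^{n-1}$. The plane
$\C \times \ell$ contains a nonpositive line, which is not the $z_1$-axis. So there is a
complex linear $\alpha_\ell \colon \ell \to \C$ with
\begin{equation} \label{eq:online}
\abs{\phi - \alpha_\ell}^2 \leq \nu \quad \text{on } \ell .
\end{equation}
In particular, $\nu \geq 0$.

Fix $\epsilon>0$, and give $\C^{n-1}$ the real Euclidean norm
$(\nu+\epsilon\norm{z'}^2)^{1/2}$. Let $\mathcal L$ be the space of real-linear maps
$\C^{n-1} \to \C$ with the resulting operator norm. We claim that $\phi$ is within
distance one of the subspace of complex linear maps. If not, the Hahn--Banach theorem
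gives a real-linear functional $\Lambda$ on $\mathcal L$ of norm one that annihilates
this subspace and has $\Lambda(\phi)>1$. Like every real-linear functional on
$\mathcal L$, it has the form
\begin{equation}
\Lambda(\psi) = \Re \psi(u) + \Im \psi(v)
\end{equation}
for some $u,v \in \C^{n-1}$. For every complex linear $\alpha$ we have
$0 = \Lambda(\alpha) = \Re \alpha(u-iv)$. Hence $u=iv$, so $u$ and $v$ lie in a single
complex line $\ell$. Let $\pi$ be the projection onto $\ell$ that is orthogonal for the
chosen norm, and put $\psi = (\phi-\alpha_\ell)\circ\pi$. By \eqref{eq:online}, $\psi$
has norm at most one. But
$\Lambda(\psi) = \Lambda(\phi) - \Re\alpha_\ell(u-iv) = \Lambda(\phi) > 1$. This
contradiction proves the claim.

We thus have complex linear maps $\alpha_\epsilon$ with
$\abs{\phi-\alpha_\epsilon}^2 \leq \nu+\epsilon\norm{z'}^2$. They stay bounded as
$\epsilon \to 0$. If $\alpha$ is a limit point, then $h = z_1 - \alpha(z')$ is as
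required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
It is enough to show that the Hartogs condition fails. Suppose first that $Q$ takes a
positive value, so that $\Omega_0$ meets every ball $\B_\delta$. In case (ii), take $h$
from Lemma~\ref{lemma:hyp}. In case (iii), apply that lemma to
$Q-\kappa(Q)\norm{z}^2$, for which $\kappa=0$, to get $Q \leq \kappa(Q)\norm{z}^2$ on
$\{h=0\}$. In both cases $\rho \leq 0$ on $\{h=0\} \cap \B_r$ for small $r$. So $1/h$ is
holomorphic on $\Omega_0 \cap \B_r$. An extension $G$ to $\B_\delta$ would satisfy
$Gh \equiv 1$, which is impossible at the origin.

There remains case (ii) with $Q \leq 0$. Given $\delta$, pick $p \in \B_\delta$ with
$s = Q(p) \in (-\delta,0)$. The set $\Omega_s$ is open and convex, and it contains $0$
but not $p$. So some complex affine function $h$ vanishes at $p$ and nowhere on
$\Omega_s$. Again $1/h$ does not extend to $\B_\delta$.
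\end{proof}

\section{Analytic discs and annuli} \label{section:discs}

Write $z = (z_1,z') = (z_1,z_2,z'')$, with $z''$ absent if $n=2$. Let
\begin{equation}
T_1 = \{ z \mid z''=0,\ z_2 \in [0,\infty) \}, \qquad
T_2 = \{ z \mid z''=0,\ z_1z_2 \in [0,\infty) \} .
\end{equation}
Both sets are unions of complex curves, and both contain the $z_1$-axis. The next lemma
is a form of the Kontinuit\"atssatz. We give a direct proof, which also shows that the
continuation is single-valued. The curves $\{B(z,z)=t\}$ were used for a related purpose
in \cite[\S5]{LNR}.

\begin{lemma} \label{lemma:hartogs}
Let $T$ be $T_1$ or $T_2$. Suppose that, near the origin, $\rho$ is subharmonic in $z_1$
and positive on $T \setminus \{0\}$. Then $M$ satisfies the Hartogs condition.
\end{lemma}

\begin{proof}
Let $\B$ be a ball about the origin on which the hypotheses hold. Choose $r$ so that the
closed polydisc of radius $r$ lies in $\B$. For small $\eta \in (0,r)$, the closure of
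\begin{equation}
N = \{ z \mid r-\eta < \abs{z_1} < r+\eta,\ \norm{z'}<\eta \}
\end{equation}
lies in $\Omega_0 \cap \B$. Define a compact subset $K$ of $(T \setminus \{0\}) \cap \B$ by
\begin{align*}
K &= \{ (\zeta,\eta/2,0) \mid \abs{\zeta} \leq r \} && \text{if } T=T_1, \\
K &= \{ (\zeta,t/\zeta,0),\ (t/\zeta,\zeta,0) \mid \abs{\zeta}=r,\ 0 \leq t \leq r^2 \}
&& \text{if } T=T_2 .
\end{align*}
Choose $\delta \in (0,\eta)$ with $\rho>\delta$ on $\overline N \cup K$. Let
$\abs{s}<\delta$, and let $g$ be holomorphic on $\Omega_s \cap \B$. On $N$ we have a
Laurent expansion $g = \sum_{p \in \mathbb Z} a_p(z')z_1^p$. We claim that
$a_p \equiv 0$ for $p<0$.

If $T=T_1$, then $g(\cdot,z')$ is holomorphic on the whole disc $\abs{z_1} \leq r$ for
$z'$ near $(\eta/2,0)$. The claim follows from the identity theorem.

If $T=T_2$, let $j \geq 1$, write $\zeta = re^{i\theta}$, and put
\begin{equation}
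I_j(t) = \frac{1}{2\pi}\int_0^{2\pi} g(\zeta,t/\zeta,z'')\,\zeta^{j}\,d\theta, \qquad
J_j(t) = \frac{1}{2\pi}\int_0^{2\pi} g(t/\zeta,\zeta,z'')\,\zeta^{-j}\,d\theta .
\end{equation}
For small $z''$, both functions are holomorphic for $t$ in a connected neighborhood of
$[0,r^2]$ in $\C$. When $\abs{t}=r^2$, the substitution $\zeta \mapsto t/\zeta$ preserves
the circle $\abs{\zeta}=r$ and its measure, so $I_j(t) = t^jJ_j(t)$. This identity holds
on an arc, and therefore on the whole neighborhood. Expand
$a_p = \sum_{q \geq 0} a_{p,q}(z'')z_2^q$. Near $t=0$ we have
$I_j(t) = \sum_{q \geq 0} a_{q-j,q}(z'')\,t^q$. Hence $a_{q-j,q}=0$ whenever $q<j$.
Taking $j=q-p$ for $p<0$ proves the claim.

It follows that $g|_N$ extends to a holomorphic function $G$ on
$\{\abs{z_1}<r+\eta,\ \norm{z'}<\eta\}$, a set that contains $\B_\delta$. Fix $z'$ with
$\norm{z'}<\eta$. Every component of $\{ z_1 \mid \abs{z_1}<r,\ \rho(z_1,z')>s \}$ meets
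the annulus $r-\eta<\abs{z_1}<r$. Otherwise $\rho$ would equal $s$ on the boundary of that
component, in violation of the maximum principle. So $G=g$ on each component, and thus on
$\Omega_s \cap \B_\delta$.
\end{proof}

\begin{lemma} \label{lemma:kappa}
The Hartogs condition holds if $\kappa(Q)>0$. It also holds if $\kappa(Q)=0$ and $E$ is
plurisubharmonic and positive away from the origin.
\end{lemma}

\begin{proof}
Let $\Pi$ attain the maximum in \eqref{eq:kappa}. Choose linear coordinates in which
$\Pi = \{z''=0\}$ and the restriction of $B(z,z)$ to $\Pi$ is $0$, $z_2^2$, or $z_1z_2$.
Let $T=T_1$ in the first two cases and $T=T_2$ in the third. On $T$ the number $B(z,z)$ is
real and nonnegative, so $Q = A+2\abs{B}$ there. On the $z_1$-axis $B(z,z)=0$, so $Q=A$
there.

If $\kappa(Q)>0$, it follows that $Q \geq c\norm{z}^2$ on $T$ for some $c>0$, and that
$Q_{z_1\bar z_1}>0$. If $\kappa(Q)=0$, it follows that $Q \geq 0$ on $T$ and
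$Q_{z_1\bar z_1} \geq 0$. In either case $\rho = Q+E$ satisfies the hypotheses of
Lemma~\ref{lemma:hartogs}.
\end{proof}

\section{Formal extension along $M$} \label{section:formal}

Let $W \subset \C^n$ be open. We say that $f \in C^\infty(W)$ \emph{extends formally
along $M$} over $W$ if there are $f_k \in C^\infty(W)$ with
\begin{equation} \label{eq:formal}
f_0 = f, \qquad \dbar f_k = f_{k+1}\,\dbar\rho \quad (k \geq 0) .
\end{equation}
The $f_k$ are unique, because $\dbar\rho \neq 0$ on a dense set. If $F$ is a smooth CR
extension of $f$ to either side of $M$, then by the chain rule the functions
$f_k(z) = (\partial_s^kF)\bigl(z,\rho(z)\bigr)$ satisfy \eqref{eq:formal}.

To solve \eqref{eq:formal} we need a division lemma of the type introduced by de
Rham~\cite{deRham}; see also Saito~\cite{Saito}. For real-analytic $\xi_j$, the lemma
below follows from the flatness of smooth germs over analytic germs~\cite{Malgrange}. For
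merely smooth $\xi_j$, whose ideal need not be closed, we know of no reference.

We use the Malgrange preparation theorem in its complex-valued form
\cite[Theorem~7.5.5]{Hormander}: a smooth function whose restriction to the $x_1$-axis
vanishes to finite order $k$ at the origin is, near the origin, a nonvanishing smooth
function times a monic polynomial of degree $k$ in $x_1$, whose other coefficients are
smooth functions of the remaining variables and vanish at the origin.

\begin{lemma} \label{lemma:div}
Let $\xi_1,\dots,\xi_n$ be smooth complex-valued functions near $0 \in \R^m$ whose Taylor
series at $0$ have no common nonunit factor in $\C[[x]]$. Then there is a neighborhood $V$
of $0$ with the following property. If $W \subset V$ is open and
$\alpha_1,\dots,\alpha_n \in C^\infty(W)$ satisfy $\alpha_i\xi_j = \alpha_j\xi_i$ for all
$i,j$, then there is a $g \in C^\infty(W)$ with $\alpha_j = g\,\xi_j$ for all $j$.
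\end{lemma}

\begin{proof}
We may assume that all the $\xi_j$ vanish at $0$. Let $\xi$ be one of them with nonzero
Taylor series. Each irreducible factor of that series divides the Taylor series of
$\sum c_j\xi_j$ only for $c$ in a proper subspace of $\C^n$. So some linear combination
$\eta$ of the $\xi_j$ has Taylor series prime to that of $\xi$.

Write $x = (x_1,x') = (x_1,x_2,x'')$. After a real linear change of variables, the
preparation theorem applies to both $\xi$ and $\eta$ and yields monic polynomials $P$ and
$\widetilde P$ in $x_1$. Their resultant is a smooth function of $x'$ that vanishes at $0$
and lies in the ideal $(\xi,\eta)$. Its Taylor series is the resultant of two relatively
prime Weierstrass polynomials, so it is not zero. We change $x'$ linearly and apply the
preparation theorem to the resultant. On a neighborhood $V$ of $0$ we then have
\begin{equation}
P = a_0\xi, \qquad S = a_1\xi + a_2\eta ,
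\end{equation}
where the $a_i$ are smooth, $a_0$ has no zeros, $P$ is monic of degree $k \geq 1$ in $x_1$,
and $S$ is independent of $x_1$ and monic of degree $l \geq 1$ in $x_2$.

Given the $\alpha_j$, define $\alpha$ and $\gamma$ by replacing each $\xi_j$ with
$\alpha_j$ in these expressions for $P$ and $S$. Then
\begin{equation} \label{eq:relation}
\alpha S = \gamma P .
\end{equation}
On the dense open subset of $W$ where $P \neq 0$, the function $g = \alpha/P$ satisfies
$\alpha_j = g\,\xi_j$. We must show that $g$ extends smoothly to $W$.

\begin{claim}
For each compact $K \subset W$, every derivative of $g$ is bounded on $K \cap \{P \neq 0\}$.
\end{claim}

We use the following elementary fact. If $p$ is a monic polynomial of degree $d$ in one
variable, $y \in \C$, and $t>0$, then
\begin{equation} \label{eq:circle}
\abs{p} \geq \Bigl(\frac{t}{2d+2}\Bigr)^d
\quad \text{on some circle } \abs{\zeta-y}=r \text{ with } t \leq r \leq 2t .
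\end{equation}
Indeed, cut $(t,2t)$ into $d+1$ equal open intervals. One of them contains the distance
from $y$ to no root of $p$, and we let $r$ be its midpoint.

Fix a large integer $L$. For $x \in K$, let $\alpha_x$ and $\gamma_x$ be the Taylor
polynomials of $\alpha$ and $\gamma$ of degree $L$ at $x$. Let $P_x$ and $S_x$ be obtained
by replacing the coefficients of $P$ and $S$ with their Taylor polynomials of degree $L$.
We regard all four as polynomials in $w \in \C^m$. Their degrees and coefficients are
bounded uniformly in $x$. By \eqref{eq:relation},
\begin{equation}
e_x := \alpha_xS_x - \gamma_xP_x = O\bigl(\norm{w-x}^L\bigr)
\quad \text{for } \norm{w-x} \leq 1 .
\end{equation}
Here and below, unless stated otherwise, constants may depend on $K$ and $L$, but not on
$x \in K$ or on the small parameters $t$ and $\tau$.

Put $N = (k+1)(l+1)$ and $\tau = t^N$. Apply \eqref{eq:circle} to $P_x(\cdot,x')$ and to
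$S_x(\cdot,x'')$. Since $P_x$ and $S_x$ are uniformly Lipschitz on bounded sets, for all
small $t$ we obtain radii $r_1 \in [t,2t]$ and $r_2 \in [t^{k+1},2t^{k+1}]$ such that
\begin{align}
\abs{P_x(w)} &\geq ct^k
&& \text{if } \abs{w_1-x_1}=r_1 \text{ and } \abs{w_j-x_j} \leq 2t^{k+1} \text{ for } j \geq 2, \\
\abs{S_x(w)} &\geq ct^{(k+1)l}
&& \text{if } \abs{w_2-x_2}=r_2 \text{ and } \abs{w_j-x_j} \leq \tau \text{ for } j \geq 3 .
\label{eq:Slower}
\end{align}
Let $D$ be the closed polydisc about $x$ with radii $(r_1/2,r_2,\tau,\dots,\tau)$. Define a
holomorphic function near $D$ by
\begin{equation}
q_\tau(w) = \frac{1}{2\pi i}\int_{\abs{\zeta-x_1}=r_1}
\frac{\alpha_x(\zeta,w')}{P_x(\zeta,w')}\,\frac{d\zeta}{\zeta-w_1} .
\end{equation}
Then $q_\tau = O(t^{-k})$ on $D$. Because $S_x$ does not depend on $w_1$, on $D$ we have
\begin{equation}
S_xq_\tau - \gamma_x = \frac{1}{2\pi i}\int_{\abs{\zeta-x_1}=r_1}
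\frac{e_x(\zeta,w')}{P_x(\zeta,w')}\,\frac{d\zeta}{\zeta-w_1} = O(t^{L-k}) .
\end{equation}
Consequently $S_x(P_xq_\tau-\alpha_x) = P_x(S_xq_\tau-\gamma_x) - e_x = O(t^{L-k})$. By
\eqref{eq:Slower} and the maximum principle in $w_2$, we get
$P_xq_\tau-\alpha_x = O(t^{L-N})$ on $D$.

Let $\Delta_\tau$ be the polydisc about $x$ with all radii $\tau$, and put $\mu = L/N-1$.
We have shown that for all $\tau \leq \tau_0$, with $\tau_0$ independent of $x$,
\begin{equation} \label{eq:approx}
\abs{q_\tau} \leq C/\tau \quad \text{and} \quad
\abs{P_xq_\tau-\alpha_x} \leq C\tau^\mu \quad \text{on } \Delta_\tau .
\end{equation}
Thus $P_x(q_\tau-q_{\tau/2}) = O(\tau^\mu)$ on $\Delta_{\tau/2}$. For each fixed $w'$, apply
\eqref{eq:circle} with $\tau/8$ in place of $t$, and then the maximum principle in $w_1$.
This gives $q_\tau-q_{\tau/2} = O(\tau^{\mu-k})$ on $\Delta_{\tau/8}$. By the Cauchy
estimates,
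\begin{equation}
\abs{\partial^\nu(q_\tau-q_{\tau/2})(x)} \leq C\tau^{\mu-k-\abs{\nu}} .
\end{equation}
Suppose $\abs{\nu}<\mu-k$. Summing over $\tau = 2^{-j}\tau_0$, and using the first bound in
\eqref{eq:approx} for $\tau=\tau_0$, we see that $\partial^\nu q_{2^{-j}\tau_0}(x)$ is
bounded uniformly in $j$ and in $x \in K$.

If $P(x) \neq 0$, then \eqref{eq:approx} gives $q_\tau-\alpha_x/P_x = O(\tau^\mu)$ on
$\Delta_\tau$ as $\tau \to 0$, with a constant that now depends on $x$. So
$\partial^\nu q_\tau(x)$ tends to $\partial^\nu(\alpha_x/P_x)(x) = \partial^\nu g(x)$. Hence
$\partial^\nu g$ is bounded on $K \cap \{P \neq 0\}$. Since $\mu \to \infty$ as
$L \to \infty$, the claim is proved.

\medskip

By \eqref{eq:relation}, the formula $g=\gamma/S$ extends $g$ smoothly to the complement of
$Z = \{P=S=0\}$. By continuity, the bounds in the claim hold on $K \setminus Z$. At each
point of $Z$ there are $i<k$ and $j<l$ such that $\partial_1^iP$ and $\partial_2^jS$ vanish
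while $\partial_1^{i+1}P$ and $\partial_2^{j+1}S$ do not. Take suitable real or imaginary
parts of $\partial_1^iP$ and $\partial_2^jS$. Their differentials are independent, because
$\partial_1S \equiv 0$. So $Z$ is covered by finitely many submanifolds of codimension two,
and almost every line parallel to a coordinate axis misses $Z$. The derivatives of $g$ on
$W \setminus Z$ are therefore its distributional derivatives on $W$. They are all locally
bounded, so $g$ is smooth by the Sobolev embedding theorem.
\end{proof}

\begin{prop} \label{prop:formal}
Suppose the coprimality condition holds, and let $W$ be a sufficiently small open neighborhood
of $0 \in \C^n$. Then every smooth CR function on $W$ extends formally along $M$ over $W$.
\end{prop}

\begin{proof}
Let $f$ satisfy \eqref{eq:CR}. Lemma~\ref{lemma:div}, with $\xi_j = \rho_{\bar z_j}$ and
$\alpha_j = f_{\bar z_j}$, gives $f_1 \in C^\infty(W)$ with $\dbar f = f_1\dbar\rho$.
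Applying $\dbar$, we find $\dbar f_1 \wedge \dbar\rho = 0$. So $f_1$ is CR, and the step can
be repeated on the same $W$.
\end{proof}

\section{Existence and regularity of the extension} \label{section:ext}

\begin{prop} \label{prop:ext}
Suppose the Hartogs condition holds. For every open neighborhood $W$ of $0 \in \C^n$ there is
a neighborhood $U$ of $0 \in \C^n \times \R$ with the following property. If $f$ extends
formally along $M$ over $W$, then there is an $F \in C^\infty(H_+ \cap U)$ that is CR on
$(H_+ \setminus M) \cap U$ and equals $f$ on $M \cap U$.
\end{prop}

\begin{proof}
Choose a small $r$ such that the closed polydisc of radius $r$ lies in $W$. Take $\delta$
from the Hartogs condition, and let $U = \B_\delta \times (-\delta,\delta)$.

By Borel's lemma there is a $\Phi \in C^\infty(W \times \R)$ with
$\partial_t^k\Phi(z,0) = f_k(z)$ for all $k$. Put
$\tilde f(z,s) = \Phi\bigl(z,s-\rho(z)\bigr)$. Then $\tilde f = f$ on $M$, and
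\eqref{eq:formal} says that $\dbar_z\tilde f$ vanishes to infinite order on $M$. Define
$\omega$ to be $\dbar_z\tilde f$ on $H_+$ and $0$ elsewhere. It is a smooth
$\dbar_z$-closed form on $W \times \R$.

By the Dolbeault--Grothendieck lemma, there is a smooth function $u$ on a neighborhood of
$\overline{\B_r} \times [-\delta,\delta]$ with $\dbar_zu = \omega$. The usual solution is
built from cutoffs and Cauchy transforms in the variables $z_j$, so it is smooth in the
parameter $s$ as well. Each $u_k(s) := \partial_s^ku(\cdot,s)$ is holomorphic on
$\Omega_s \cap \B_r$ and is bounded on $\B_r$ by a constant $C_k$, for $\abs{s} \leq \delta$.

\begin{claim}
There is a smooth CR function $v$ on $U$ such that $v=u$ on $U \setminus H_+$.
\end{claim}

Let $J$ be the set of $s \in (-\delta,\delta)$ for which $\Omega_s \cap \B_\delta$ is not
empty. It is an open interval containing $(-\delta,0)$. For $s \in J$, a holomorphic function
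$g$ on $\Omega_s \cap \B_r$ determines its extension $G$ to $\B_\delta$ uniquely, and
\begin{equation} \label{eq:sup}
\sup_{\B_\delta}\abs{G} \leq \sup_{\Omega_s \cap \B_r}\abs{g} .
\end{equation}
Indeed, if $\abs{c}>\sup\abs{g}$, then $1/(g-c)$ also extends, so $G$ omits the value $c$.

Let $X$ be the Banach space of bounded holomorphic functions on $\B_\delta$. For $s \in J$,
let $v_k(s) \in X$ be the extension of $u_k(s)$, so that $\norm{v_k(s)} \leq C_k$. For
$s,t \in J$, the function $u_k(t)-u_k(s)-(t-s)u_{k+1}(s)$ is holomorphic on
$\Omega_{\max(s,t)} \cap \B_r$. By Taylor's theorem it is bounded by $C_{k+2}\abs{t-s}^2$.
So \eqref{eq:sup} gives
\begin{equation}
\norm{v_k(t)-v_k(s)-(t-s)v_{k+1}(s)} \leq C_{k+2}\abs{t-s}^2 .
\end{equation}
Thus $v_0 \colon J \to X$ is smooth, with bounded derivatives $v_k$. It extends smoothly to
$\overline J$, and then to $\R$ by Borel's lemma for $X$-valued functions. The function
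$v(z,s) = v_0(s)(z)$ is smooth and CR on $U$. If $(z,s) \in U \setminus H_+$, then
$z \in \Omega_s$ and $s \in J$, so $v(z,s) = u(z,s)$. This proves the claim.

\medskip

By continuity, $v=u$ on $M \cap U$. So $F = \tilde f - u + v$ is smooth on $U$ and equals $f$
on $M \cap U$. On $H_+ \cap U$ we have $\dbar_zF = \dbar_z\tilde f - \omega = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
The Hartogs condition is necessary by part (i). It is sufficient by
Propositions~\ref{prop:formal} and~\ref{prop:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (iv)]
If $\kappa(Q)>0$, then the coprimality condition holds by Proposition~\ref{prop:coprime}, and
the Hartogs condition holds by Lemma~\ref{lemma:kappa}. So $M$ has the extension property. If
also $\kappa(-Q)>0$, then replacing $s$ with $-s$ gives a smooth extension to the other side.
The $s$-derivatives of the two extensions agree on $M$ to all orders, because the solution of
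\eqref{eq:formal} is unique. Together they form a smooth CR function near the origin.

Now let $\kappa(Q)=0$. If $Q$ depends only on one complex linear function, choose coordinates
in which that function is $z_1$. Put $E = \sum\abs{z_j}^4$. The Hartogs condition holds by
Lemma~\ref{lemma:kappa}. By Proposition~\ref{prop:coprime}, coprimality needs to be checked
only when $Q$ depends on $z_1$ alone. In that case $\rho_{\bar z_1}$ is a nonzero polynomial in
$z_1$ and $\bar z_1$, so it is prime to $\rho_{\bar z_2} = 2z_2^2\bar z_2$.
Theorem~\ref{thm:general} now applies.
\end{proof}

\section{Further examples} \label{section:further}

\begin{example}
\emph{Extension can hold when $Q=0$.}

Let $k,l \geq 1$, let $\sigma$ be any smooth real function vanishing to second order at the
origin, and let $M$ be given by
\begin{equation}
s = \abs{z_1}^{2k} + \abs{z_2}^{2l} + \sigma(z'') .
\end{equation}
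Lemma~\ref{lemma:hartogs} gives the Hartogs condition. The derivatives
$kz_1^k\bar z_1^{k-1}$ and $lz_2^l\bar z_2^{l-1}$ are relatively prime. Hence $M$ has the
extension property.
\end{example}

\begin{example}
\emph{The coprimality condition cannot be omitted.}

The hypersurface $s = \norm{z}^4$ satisfies the Hartogs condition by
Lemma~\ref{lemma:hartogs}. As observed in \cite{crext,LNR}, the CR function $\norm{z}^2$ has
only the nonsmooth extension $\sqrt{s}$. Here $\norm{z}^2$ divides every $\rho_{\bar z_j}$.

The common factor disappears for $s = \norm{z}^4+\abs{z_1}^6$. Indeed,
$\rho_{\bar z_2} = 2z_2\norm{z}^2$, and neither of its irreducible factors $z_2$ and
$\norm{z}^2$ divides $\rho_{\bar z_1} = 2z_1\norm{z}^2+3z_1^3\bar z_1^2$.
Lemma~\ref{lemma:hartogs} still applies, so this perturbation has the extension property.
\end{example}

\begin{example}
\emph{Beyond quadrics, complex hypersurfaces are not the only obstruction.}

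In view of Lemma~\ref{lemma:hyp}, one might hope to replace the Hartogs condition by the
absence of a complex hypersurface through the origin in $\{\rho \leq 0\}$. Let
$p(\zeta) = \abs{\zeta}^8+\frac{15}{7}\abs{\zeta}^2\Re\zeta^6$, which is subharmonic. Kohn and
Nirenberg~\cite{KN} proved that every germ of a complex curve at $0 \in \C^2$ meets the domain
$\{ (\zeta,w) \mid \Re w+p(\zeta)<0 \}$. Let $M \subset \C^2 \times \R$ be given by
\begin{equation}
s = \rho(z) = -\Re z_2^2 - p(z_1) .
\end{equation}
The coprimality condition holds. The set $\{\rho \leq 0\}$ contains no complex curve through
the origin, since the image of such a curve under $z \mapsto (z_1,z_2^2)$ would avoid the
Kohn--Nirenberg domain. On the other hand, $-\rho$ is plurisubharmonic, so $\Omega_0 \cap \B_r$
is pseudoconvex and has the origin on its boundary. It therefore carries a holomorphic function
that is unbounded near the origin. The Hartogs condition fails, and $M$ does not have the
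extension property.
\end{example}

\end{document}
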